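\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}

\title{On the exact size of the singular set of timelike extremal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider timelike weakly extremal surfaces of dimension $1+p$ in Minkowski space, parametrized by maps of class $C^k$ whose top derivatives have a prescribed modulus of continuity. For every $p$, every $k$ and every modulus, we find all gauge functions $h$ such that the singular set is always $\HH^h$-negligible. For parametrizations of class $C^r$, $r>1$, they are the ones with $\int_0^1 \eps^{p-1+1/r}h(\eps)^{-1}d\eps=\infty$. When $p=1$, optimality is shown by embedded closed plane curves starting from rest. The upper bound comes from an endpoint version of the theorems of Sard, Federer and Yomdin, which holds for critical values of any rank.
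\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the size of the set on which a timelike extremal surface in $\R^{1+n}$ degenerates. Two-dimensional extremal surfaces describe relativistic strings. In the orthogonal gauge they solve the linear wave equation \cite{BHNO}, so that they continue for all time as weak solutions, whose parametrization need not be an immersion. For closed strings in $\R^{1+2}$, Nguyen and Tian \cite{NT} proved that singularities cannot be avoided; for noncompact strings see \cite{Pa}.

Jerrard, Novaga and Orlandi \cite{JNO} showed that if the parametrization is of class $C^k$, then the singular set $Sing$ satisfies $\HH^{1+1/k}(Sing)=0$, and they constructed strings for which it has dimension $1+1/k$. They conjectured the analogous bound in H\"older classes, and asked what happens for extremal surfaces of higher dimension and for wider classes of weak solutions.

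Their upper bound is an instance of Federer's form of Sard's Theorem \cite[3.4.3]{Fe}, and the best bounds available, as far as we know, come from refinements of that theorem. Let the surface have dimension $1+p$ and a parametrization of class $C^{k,\alpha}$, and put $r=k+\alpha$. A theorem of Moreira \cite{Mo} gives $\HH^{p+1/r}(Sing)=0$, which already contains the conjecture just mentioned; see also \cite{BM}, and \cite{FKR} for Sobolev maps. Yomdin's estimates \cite{Y,YC} give $N(Sing_K,\eps)=O(\eps^{-p-1/r})$, where $N$ is the covering number and $Sing_K$ is the part of $Sing$ coming from a compact set $K$ of parameters.

The exponent cannot be lowered, but neither of these statements is optimal. We prove that for $r>1$
\begin{equation}\label{intro1}
\int_0^1 N(Sing_K,\eps)\,\eps^{p+\frac1r}\,\frac{d\eps}{\eps}<\infty ,
\end{equation}
and that nothing better is true. In particular, for a gauge function $h$,
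\begin{equation}\label{intro2}
\HH^h(Sing)=0\ \text{ for all such surfaces}
\quad\Longleftrightarrow\quad
\int_0^1\frac{\eps^{p+\frac1r}}{h(\eps)}\,\frac{d\eps}{\eps}=\infty .
\end{equation}
For $h(\eps)=\eps^{p+1/r}\log^\beta(1/\eps)$ the condition reads $\beta\le1$, whereas the results quoted above cover $\beta\le 0$. Our main result, Theorem \ref{thm:main}, gives the corresponding characterization in every dimension and for an arbitrary modulus of continuity of the $k$-th derivatives. The classes $C^1$ and $C^\infty$ are settled in Corollary \ref{cor:classes}.

Estimate \eqref{intro1} is a special case of an endpoint Sard theorem for general maps, Theorem \ref{thm:sard}. For functions of one variable, results of this kind are known in the form of summability conditions on the gaps of the set of critical values, by work of Kaufman \cite{Ka} and of Bates and Norton \cite{BN}. Gap conditions for real functions of several variables were proposed by Yomdin and are studied in \cite{Ai}, and moduli beyond the H\"older scale are the subject of the lecture \cite{Cs}. All of the gap conditions concern rank zero, and we know of no earlier estimate of this type in positive rank, which is the case needed here. We use Yomdin's bound for polynomials at each single scale. The additional point is that critical values which are separated at scale $\eps$ can be charged to a part of the domain which depends on $\eps$, in such a way that the charges from all scales have a finite sum.

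In the examples we follow an idea of \cite{JNO}, letting an oscillating arc travel against a straight segment. The oscillating arc is produced by stretching the gaps of a Cantor set, as in \cite{Ka,BN}.

Section \ref{S:2} fixes the setting and the notation. The endpoint Sard theorem is proved in Section \ref{S:3}, and the results on extremal surfaces in Section \ref{S:4}.

\section{Weakly extremal surfaces and moduli of continuity}\label{S:2}

Let $1\le p<n$. Given $\gamma\in C^1(\R\times\R^p;\R^n)$, we put $\psi(t,x):=(t,\gamma(t,x))$ and $g_{ij}:=\gamma_{x_i}\cdot\gamma_{x_j}$. We call $M:=\mathrm{Image}(\psi)$, together with this parametrization, a {\em weakly extremal surface} of dimension $1+p$ if
\begin{equation}\label{gauge}
\gamma_t\cdot\gamma_{x_i}=0,\qquad |\gamma_t|^2+\det g=1,\qquad
\gamma_{tt}=\sum_{i,j}\partial_{x_i}\big((\cof g)_{ij}\,\gamma_{x_j}\big),
\end{equation}
the last equation being understood in the sense of distributions. This is the orthogonal gauge, see for instance \cite{Ho}. The induced metric is $-\det g\,dt^2+g$. Where $\det g>0$, the map $\psi$ is therefore a timelike immersion, and the last equation says that its components solve the wave equation of this metric, that is, $\psi$ is extremal. We set
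\[
Sing_K:=\psi\big(\{(t,x)\in K:\ \rank D\psi(t,x)\le p\}\big),\qquad Sing:=Sing_{\R^{1+p}}.
\]

When $p=1$, the solutions of \eqref{gauge} are the maps
\begin{equation}\label{dalembert}
\gamma(t,x)=\tfrac12\big(a(x+t)+b(x-t)\big),\qquad |a'|=|b'|=1,
\end{equation}
studied in \cite{JNO}, and $M$ is a {\em cylinder} if $\gamma$ is periodic in $x$. If $a=b$ is periodic, we obtain the cylinder generated by the closed curve $a$ starting from rest. Following \cite{JNO}, we write $\tau(q):=\gamma_x/|\gamma_x|$ at those $q\in M\setminus Sing$ for which this vector is the same at all preimages of $q$, and we let $Sing^*$ be the set of points of $Sing$ at which $\tau$ has no limit.

If $\gamma$ is a solution with $p=1$ and values in $\R^2$, then
\begin{equation}\label{product}
(t,x_1,\dots,x_p)\mapsto(\gamma(t,x_1),x_2,\dots,x_p)\in\R^{p+1}\subset\R^n
\end{equation}
solves \eqref{gauge}, because in this case $\cof g=\mathrm{diag}(1,|\gamma_x|^2,\dots,|\gamma_x|^2)$. Its singular set is the product of that of $\gamma$ with $\R^{p-1}$.

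\smallskip

By a {\em modulus} we mean a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. Taking concave majorants, one sees that
\begin{equation}\label{majorant}
\begin{gathered}
\text{a bounded function on $(0,1]$ which tends to $0$ at $0$}\\
\text{is at most $C\omega$, for some modulus $\omega$ and some $C$.}
\end{gathered}
\end{equation}
For an integer $k\ge1$, a map is of class $C^{k,\omega}$ if it is $C^k$ and, on each compact set, its derivatives of order $k$ have modulus of continuity $C\omega$ for some $C$. The choice $\omega(\delta)=\delta^\alpha$, $0<\alpha\le1$, gives $C^{k,\alpha}$, and we write $C^{k,0}:=C^k$. We define
\[
\eta(\delta):=\delta^{k-1}\omega(\delta),\qquad \phi(\delta):=\delta\,\eta(\delta).
\]
Since $\omega$ is concave and $\eta$ is increasing,
\begin{equation}\label{doubling}
\eta(s\delta)\ge s^k\eta(\delta)\quad(0\le s\le1),\qquad\quad
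\phi^{-1}(s\eps)\le s\,\phi^{-1}(\eps)\quad(s\ge1).
\end{equation}
The natural scales for the class $C^{k,\omega}$ are, for $j\ge0$,
\[
\delta_j:=\eta^{-1}(2^{-j}),\qquad \eps_j:=\phi(\delta_j)=2^{-j}\delta_j,\qquad J_j:=[\eps_{j+1},\eps_j].
\]
We have $\delta_0=\eps_0=1$ and
\begin{equation}\label{scales}
\delta_{j+1}\le2^{-1/k}\delta_j,\qquad\quad 2^j\eps\le\phi^{-1}(\eps)\le2^{j+1}\eps\quad\text{for }\eps\in J_j .
\end{equation}
Always $\eps_j/\eps_{j+1}\ge2$. This ratio is bounded if $k\ge2$ or if $\omega$ is a power.

A {\em gauge function} is a nondecreasing function $h:(0,1]\to(0,\infty)$ with $h(0^+)=0$, and $\HH^h$ is the associated Euclidean Hausdorff measure. We denote by $N(E,\eps)$ the least number of sets of diameter at most $\eps$ that cover $E$, so that
\begin{equation}\label{HN}
\HH^h(E)\le\liminf_{\eps\to0}N(E,\eps)\,h(\eps).
\end{equation}
Replacing $\eps$ by a fixed multiple of $\eps$ changes $N(E,\eps)$ by at most a constant factor. Lebesgue measure and the operator norm are both written $|\cdot|$, and $\sigma_1(X)\ge\sigma_2(X)\ge\dots$ are the singular values of a matrix $X$. We recall that $|\sigma_i(X)-\sigma_i(Y)|\le|X-Y|$.

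\section{An endpoint estimate for critical values}\label{S:3}

The result of this section makes no reference to extremal surfaces.

\begin{theorem}\label{thm:sard}
Let $f:\R^m\to\R^n$ be of class $C^{k,\omega}$, let $0\le\nu<\min(m,n)$ be an integer, and let $K\subset\R^m$ be compact. If $Z:=\{x\in K:\rank Df(x)\le\nu\}$, then
\[
\sum_{j\ge0}\ \sup_{\eps\in J_j}\ N(f(Z),\eps)\;\eps^\nu\,\phi^{-1}(\eps)^{m-\nu}<\infty .
\]
\end{theorem}

For $f\in C^{k,\alpha}$ and $r=k+\alpha>1$, this says that
\[
\int_0^1N(f(Z),\eps)\,\eps^{\nu+\frac{m-\nu}r}\,\frac{d\eps}\eps<\infty .
\]
We shall use Yomdin's bound for the near-critical values of a polynomial \cite{Y}; see also \cite[Chapter 7]{YC}.

\begin{proposition}[Yomdin]\label{prop:yomdin}
Let $P:\R^m\to\R^n$ be a polynomial map of degree at most $k$, let $B$ be a ball of radius $\delta$, and let $\lambda_1\ge\dots\ge\lambda_q>0$, where $q=\min(m,n)$. Then for every $\eps>0$
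\[
N\Big(P\big(\{x\in B:\sigma_i(DP(x))\le\lambda_i\text{ for all }i\}\big),\eps\Big)
\le C\sum_{i=0}^q\lambda_1\cdots\lambda_i\Big(\frac\delta\eps\Big)^i,
\]
where $C=C(m,n,k)$ and the empty product equals $1$.
\end{proposition}

We also need a fact from linear algebra. We split $n\times m$ matrices $X$ into blocks $X_{11},X_{12},X_{21},X_{22}$, with $X_{11}$ of size $\nu\times\nu$, and we write $S(X):=X_{22}-X_{21}X_{11}^{-1}X_{12}$. If $\nu=0$, then $S(X)=X$ and empty determinants equal $1$.

\begin{lemma}\label{lem:schur}
Let $A$ be a diagonal $\nu\times\nu$ matrix with diagonal entries at least $\lambda>0$, and assume that $|X-\mathrm{diag}(A,0)|\le\lambda/5$. Then
\[
\Big(\frac45\Big)^\nu\le\frac{|\det X_{11}|}{\det A}\le\Big(\frac65\Big)^\nu,\qquad
\tfrac12\,\sigma_{\nu+1}(X)\le|S(X)|\le2\,\sigma_{\nu+1}(X).
\]
\end{lemma}

\begin{proof}
The first assertion follows from $|A^{-1}X_{11}-I|\le1/5$. The singular values of $X_{11}$ are at least $4\lambda/5$, so that $X_{11}^{-1}X_{12}$ and $X_{21}X_{11}^{-1}$ have norm at most $1/4$, and $|S(X)|\le\lambda/4$. In the factorization
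\[
X=\begin{pmatrix}I&0\\X_{21}X_{11}^{-1}&I\end{pmatrix}
\begin{pmatrix}X_{11}&0\\0&S(X)\end{pmatrix}
\begin{pmatrix}I&X_{11}^{-1}X_{12}\\0&I\end{pmatrix},
\]
the $(\nu+1)$-th singular value of the middle factor is thus $|S(X)|$. The outer factors and their inverses have norm at most $5/4$, and $(5/4)^2<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sard}]
The argument has six steps.

\smallskip\noindent
{\bf Step 1.} We fix the notation. Let $\omega_1:=\omega$ if $k=1$, and $\omega_1(s):=s$ if $k\ge2$. After multiplying $f$ by a cutoff function equal to $1$ near $K$, and then by a small constant, we may assume that on all of $\R^m$
\[
|Df|\le1,\qquad |Df(x)-Df(x')|\le\omega_1(|x-x'|),
\]
and that the Taylor polynomial $P_x$ of degree $k$ at any point $x$ satisfies, for all $\delta>0$,
\begin{equation}\label{taylor}
|f-P_x|\le\phi(\delta),\qquad|Df-DP_x|\le\eta(\delta)\qquad\text{on }B(x,\delta).
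\end{equation}
Let $u:=\sigma_{\nu+1}(Df)$. This function is continuous and vanishes on $Z$. Let $W$ be the closed $1$-neighborhood of $K$.

Every term of the series is finite, so we only consider large $j$. We fix $\eps\in J_j$ and put
\[
\delta:=\phi^{-1}(\eps),\qquad\theta:=\eta(\delta)=\eps/\delta,\qquad
\ell:=\delta_{\lfloor j/2\rfloor},\qquad\lambda:=10\,\omega_1(\ell).
\]
Constants $C,c>0$ will be independent of $j$ and $\eps$. We have $\theta\le\omega_1(\delta)\le\omega_1(\ell)$, and by \eqref{scales}
\begin{equation}\label{small}
2^{-j-1}\le\theta\le2^{-j},\qquad\theta\le\lambda/10,\qquad\lambda+\delta/\ell\le C\,2^{-j/(2k)}.
\end{equation}
In particular we may assume that $\lambda\le1$ and $\eps\le\delta\le\ell/10$. The quantity to be estimated is $N(f(Z),\eps)\,\theta^\nu\delta^m$.

\smallskip\noindent
{\bf Step 2.} We record two consequences of Proposition \ref{prop:yomdin}. Let $B=B(x,\delta)$, and let $L\ge1$ be a constant. At the points of $B$ where $u\le L\theta$, \eqref{taylor} gives $\sigma_i(DP_x)\le2$ for $i\le\nu$ and $\sigma_i(DP_x)\le(L+1)\theta$ for $i>\nu$. Since $|f-P_x|\le\eps$ on $B$ and $\delta/\eps=1/\theta$, we get
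\begin{equation}\label{local}
N\big(f(B\cap\{u\le L\theta\}),\eps\big)\le C_L\,\theta^{-\nu}.
\end{equation}
Next let $Z_0:=\{x\in Z:\sigma_\nu(Df(x))<\lambda\}$ if $\nu\ge1$, and $Z_0:=\emptyset$ if $\nu=0$. On $B\cap Z_0$ we have moreover $\sigma_\nu(DP_x)\le2\lambda$, so that
\[
N(f(B\cap Z_0),\eps)\le C(\theta^{1-\nu}+\lambda\theta^{-\nu})\le C\lambda\theta^{-\nu}.
\]
Covering $K$ by $C\delta^{-m}$ such balls, we find
\begin{equation}\label{Z0}
N(f(Z_0),\eps)\,\theta^\nu\delta^m\le C\lambda .
\end{equation}

\smallskip\noindent
{\bf Step 3.} Choose a maximal family of points $x_i\in Z\setminus Z_0$ whose images are at mutual distance greater than $3\eps$. The closed balls $B_i$ with center $f(x_i)$ and radius $\eps$ are at mutual distance greater than $\eps$. Let $L\ge1$ be a constant, to be fixed in Step 4. We say that $i$ is of the {\em first kind} if there is a point $\xi_i$ with
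\[
|\xi_i-x_i|\le2\ell/3,\qquad u(\xi_i)=L\theta,\qquad f(\xi_i)\in B_i,
\]
and of the {\em second kind} otherwise. If $N_1$ and $N_2$ are the numbers of indices of the two kinds, then by maximality
\begin{equation}\label{split}
N(f(Z\setminus Z_0),\eps)\le C(N_1+N_2).
\end{equation}
When working with a fixed $i$, we use orthonormal coordinates in the source and in the target such that $x_i=0$, $f(x_i)=0$ and $Df(0)=\mathrm{diag}(A,0)$, with $A$ as in Lemma \ref{lem:schur}. This is possible because $x_i\in Z\setminus Z_0$. By the definition of $\lambda$,
\begin{equation}\label{frozen}
|Df-\mathrm{diag}(A,0)|\le\lambda/10\qquad\text{on }B(0,\ell).
\end{equation}

\smallskip\noindent
{\bf Step 4.} We estimate $N_1$. Let $i$ be of the first kind, and let $P:=P_{\xi_i}$. By \eqref{taylor}, \eqref{small} and \eqref{frozen}, Lemma \ref{lem:schur} applies to $X=DP$ at every point of $B(\xi_i,\delta)\subset B(0,\ell)$. The matrix
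\[
R:=\frac{\det(DP)_{11}}{\det A}\,S(DP)
\]
has polynomial entries of degree at most $(\nu+1)(k-1)$. On $B(\xi_i,\delta)$ its norm is comparable to $\sigma_{\nu+1}(DP)$, with constants depending only on $\nu$.

By Markov's inequality, $\sup|DR|\le C\delta^{-1}\sup|R|$ on this ball. Looking near a maximum point of $|R|$, we find a ball $B'\subset B(\xi_i,\delta)$ of radius $\kappa\delta$, with $\kappa=\kappa(m,n,k)\in(0,1)$, on which $|R|\ge\frac12|R(\xi_i)|$. Since $DP(\xi_i)=Df(\xi_i)$, it follows that on $B'$
\[
u\ge\sigma_{\nu+1}(DP)-\theta\ge c_\nu L\theta-\theta
\]
for some $c_\nu\in(0,1)$ depending only on $\nu$. We fix $L:=2/c_\nu$, so that $u\ge\theta$ on $B'$.

Now consider the upper semicontinuous function
\[
w(x):=\inf_{x'\in\R^m}\big(u(x')+\eta(|x-x'|)\big),
\]
which does not depend on $j$ or $\eps$. Let $x$ belong to the ball concentric with $B'$ and of half its radius. The choice $x'=\xi_i$ gives $w(x)\le(L+1)\theta$. Distinguishing between $x'\in B'$ and $x'\notin B'$, and using \eqref{doubling}, we get $w(x)\ge\min(\theta,\eta(\kappa\delta/2))\ge(\kappa/2)^k\theta$. Therefore
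\[
|Y_j\cap B(\xi_i,\delta)|\ge c\,\delta^m,\qquad
Y_j:=\big\{x\in W:(\kappa/2)^k2^{-j-1}\le w(x)\le(L+1)2^{-j}\big\}.
\]
It follows that a maximal subfamily of the points $\xi_i$ with mutual distances greater than $2\delta$ has at most $C\delta^{-m}|Y_j|$ elements. The values $f(\xi_i)$ are more than $\eps$ apart, so by \eqref{local} a ball of radius $2\delta$ contains at most $C\theta^{-\nu}$ of the points $\xi_i$. Hence
\begin{equation}\label{N1}
N_1\,\theta^\nu\delta^m\le C\,|Y_j| .
\end{equation}

\smallskip\noindent
{\bf Step 5.} We estimate $N_2$. Let $i$ be of the second kind. Define $\Phi:B(0,\ell)\to\R^m$ by letting its first $\nu$ components be $A^{-1}(f_1,\dots,f_\nu)$, and its last $m-\nu$ components be those of the identity. By \eqref{frozen}, $|D\Phi-I|\le1/10$. Thus $\Phi$ is a $C^1$ diffeomorphism onto a set containing $B(0,\ell/2)$, and $\Phi^{-1}$ maps this ball into $B(0,2\ell/3)$.

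On $B(0,\ell/2)$ we use variables $(y,z)\in\R^\nu\times\R^{m-\nu}$, and we put $\tilde f:=f\circ\Phi^{-1}$, $\tilde u:=u\circ\Phi^{-1}$. The first $\nu$ components of $\tilde f$ are $Ay$. By the chain rule, the derivative of the remaining ones with respect to $z$ is $S(Df)\circ\Phi^{-1}$. So Lemma \ref{lem:schur} gives
\begin{equation}\label{derivs}
|D_y\tilde f|\le2,\qquad|D_z\tilde f|\le2\tilde u .
\end{equation}
Since $i$ is of the second kind, $\tilde u$ does not take the value $L\theta$ where $|\tilde f|\le\eps$. Also $\tilde u(0)=0$. Consequently
\begin{equation}\label{path}
\tilde u<L\theta\ \text{ along any path from $0$ in $B(0,\ell/2)$ on which $|\tilde f|\le\eps$.}
\end{equation}

Write $z=(z',z_*)$ with $z_*\in\R$, let $e$ be the unit vector in the direction of $z_*$, and set
\[
Q:=\{(y,z',0):\ |y|\le\eps/8,\ |z'|\le\delta/(16L)\}.
\]
The set $Q+[0,\ell/4]\,e$ lies in $B(0,\ell/2)$. We claim that $|\tilde f|<\eps/2$ on $Q$. Otherwise some segment from $0$ in $Q$ would have a first point where $|\tilde f|=\eps/2$, while \eqref{derivs} and \eqref{path} give at that point
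\[
|\tilde f|\le2\cdot\frac\eps8+2L\theta\cdot\frac\delta{16L}=\frac{3\eps}8 .
\]

For $q\in Q$, let $s(q)$ be the first $s\in[0,\ell/4]$ with $|\tilde f(q+se)|=\eps$, and let $s(q):=\ell/4$ if there is none. In the first case \eqref{derivs} gives $\int_0^{s(q)}2\tilde u(q+se)\,ds\ge\eps/2$. So in both cases
\[
\int_0^{s(q)}\Big(\frac{\tilde u(q+se)}\eps+\frac1\ell\Big)ds\ge\frac14 ,
\]
and by \eqref{path} the segment of integration lies in $\{|\tilde f|\le\eps,\ \tilde u<L\theta\}$. The $(m-1)$-dimensional measure of $Q$ is $c\,\eps^\nu\delta^{m-\nu-1}$ (for $m=1$, $Q$ is a point). Integrating over $Q$ and changing variables by $\Phi$, we obtain
\[
\int_{W\cap f^{-1}(B_i)\cap\{u<L\theta\}}\Big(\frac u\eps+\frac1\ell\Big)dx\ge c\,\eps^\nu\delta^{m-\nu-1}=c\,\theta^\nu\delta^{m-1}.
\]
The sets $f^{-1}(B_i)$ are disjoint. Summing over $i$ and multiplying by $\delta$ yields
\begin{equation}\label{N2}
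N_2\,\theta^\nu\delta^m\le C\int_{W\cap\{u<L\theta\}}\frac u\theta\,dx+C\,\frac\delta\ell .
\end{equation}

\smallskip\noindent
{\bf Step 6.} Combining \eqref{small}, \eqref{Z0}, \eqref{split}, \eqref{N1} and \eqref{N2}, we see that for large $j$ the $j$-th term of the series is at most
\[
C\Big(2^{-j/(2k)}+|Y_j|+\int_{W\cap\{u<L2^{-j}\}}2^ju\,dx\Big).
\]
The sets $Y_j\subset W$ have bounded overlap, so that $\sum_j|Y_j|\le C|W|$. At each point, the sum of $2^ju$ over those $j$ with $2^ju<L$ is at most $2L$, so that the integrals add up to at most $2L|W|$. This proves the theorem.
\end{proof}

\section{Size of the singular set}\label{S:4}

We now return to weakly extremal surfaces of dimension $1+p$ in $\R^{1+n}$. The reference function for the class $C^{k,\omega}$ is
\[
h_p(\eps):=\eps^p\,\phi^{-1}(\eps),
\]
which equals $\eps^{p+1/(k+\alpha)}$ when $\omega(\delta)=\delta^\alpha$.

\begin{theorem}\label{thm:main}
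Let $1\le p<n$, let $k\ge1$, and let $\omega$ be any modulus.

\smallskip

{\bf 1}. For every weakly extremal surface of class $C^{k,\omega}$ and every compact $K\subset\R^{1+p}$,
\[
\sum_{j\ge0}\ \sup_{\eps\in J_j}N(Sing_K,\eps)\,h_p(\eps)<\infty .
\]

{\bf 2}. For every summable sequence $c_j>0$, there are a weakly extremal surface $M$ of class $C^{k,\omega}$, a compact set $K$, and a probability measure $\mu$ on a compact set $\Sigma\subset Sing_K$, such that for all $j$ and all $\eps\in J_j$
\begin{equation}\label{frostman}
\mu(V)\le C\,h_p(\eps)/c_j\qquad\text{whenever }\diam V\le\eps .
\end{equation}
In particular $N(\Sigma,\eps)\,h_p(\eps)\ge c_j/C$ on $J_j$. Near no point of $\Sigma$ is $M$ a $C^1$ submanifold. If $p=1$, then $M$ is the cylinder generated by an embedded closed plane curve starting from rest, and $\Sigma\subset Sing^*$.

\smallskip

{\bf 3}. Let $h$ be a gauge function. Then $\HH^h(Sing)=0$ for all weakly extremal surfaces of class $C^{k,\omega}$ if and only if
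\begin{equation}\label{criterion}
\sum_{j\ge0}\ \sup_{\eps\in J_j}\frac{h_p(\eps)}{h(\eps)}=\infty .
\end{equation}
If \eqref{criterion} fails, there is a surface as in {\bf 2} such that $\HH^h$ is not $\sigma$-finite on $\Sigma$.
\end{theorem}

In the classical regularity classes the criterion takes the following form.

\begin{corollary}\label{cor:classes}
Let $1\le p<n$ and let $h$ be a gauge function. Then $\HH^h(Sing)=0$ for all weakly extremal surfaces
\begin{itemize}
\item[-] of class $C^1$, if and only if $\liminf_{\eps\to0}h(\eps)/\eps^{p+1}<\infty$;
\item[-] of class $C^{k,\alpha}$, where $k\ge1$, $0\le\alpha\le1$ and $r=k+\alpha>1$, if and only if the integral in \eqref{intro2} diverges;
\item[-] of class $C^\infty$, if and only if $\liminf_{\eps\to0}h(\eps)/\eps^{p+\beta}<\infty$ for some $\beta>0$.
\end{itemize}
In the second case \eqref{intro1} holds, and in dimension $p+1/r$ both the Minkowski content of $Sing_K$ and the packing measure of $Sing$ vanish.
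\end{corollary}

\begin{remark}\rm
Conclusion {\bf 1} does not use \eqref{gauge}. It therefore applies to any notion of weak solution, in any gauge, as long as the surface is locally the image of a $C^{k,\omega}$ map. On the other hand, the singularities in {\bf 2} belong to the set $M$ itself, and no change of parametrization removes them.
\end{remark}

\begin{remark}\rm
For $p\ge2$ our examples are products of the form \eqref{product}, and we do not know whether they can be replaced by spatially compact ones. We also point out that Theorem \ref{thm:main} shows the optimality of Theorem \ref{thm:sard} only in corank $m-\nu=1$, the case which governs $Sing$.
\end{remark}

We now prove the theorem and the corollary.

\begin{proof}[Proof of {\bf 1}]
Apply Theorem \ref{thm:sard} to $f=\psi$, with $m=1+p$ and $\nu=p$.
\end{proof}

\begin{proof}[Proof of {\bf 2}]
We call $T\subset[0,1]$ a {\em null Cantor set} if it is compact, perfect, of measure zero, and contains $0$ and $1$. Its {\em gaps} are the components $G$ of $[0,1]\setminus T$. We rely on two lemmas, which are proved at the end of the section.

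\begin{lemma}\label{lem:cantor}
For every summable sequence $c_j>0$, there are a null Cantor set $T$ with $\sum_G\phi^{-1}(|G|)<\infty$ and a probability measure $\mu_0$ on $T$ such that every interval of length $\eps\in J_j$ has $\mu_0$-measure at most $C\phi^{-1}(\eps)/c_j$.
\end{lemma}

\begin{lemma}\label{lem:string}
Let $T$ be a null Cantor set, and let $d_G>0$ be a summable family indexed by its gaps. Assume that either
\begin{itemize}
\item[(i)] $d_G=\phi^{-1}(|G|)$ for all $G$, or
\item[(ii)] for every $l\ge0$, $|G|\,d_G^{-l}\to0$ as $G$ runs through the gaps.
\end{itemize}
Then there is an embedded closed curve in $\R^2$, of class $C^{k,\omega}$ in case {\rm(i)} and $C^\infty$ in case {\rm(ii)}, with the following property. The cylinder $M$ which it generates starting from rest has a compact subset $\Sigma\subset Sing^*$, near no point of which $M$ is a $C^1$ submanifold, and the projection $(t,y_1,y_2)\mapsto(t,y_1)$ is a homeomorphism of $\Sigma$ onto $I\times T'$. Here $I$ is a nondegenerate interval and $T'$ is an affine copy of $T$.
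\end{lemma}

Take $T$ and $\mu_0$ from Lemma \ref{lem:cantor}, and apply case (i) of Lemma \ref{lem:string}. If $p\ge2$, pass to the product \eqref{product} and replace $\Sigma$ by $\Sigma\times[0,1]^{p-1}$. By periodicity, $\Sigma\subset Sing_K$ for some compact $K$. Let $\mu$ be the measure on $\Sigma$ corresponding to the product of $\mu_0$ with normalized Lebesgue measure on $I\times[0,1]^{p-1}$. A set $V$ of diameter at most $\eps$ corresponds in $T$ to a set which is covered by a bounded number of intervals of length $\eps$. Hence
\begin{equation}\label{productmeasure}
\mu(V)\le C\,\eps^p\sup_{y\in\R}\mu_0([y,y+\eps]),
\end{equation}
and \eqref{frostman} follows.
\end{proof}

\begin{proof}[Proof of {\bf 3}]
Let $b_j$ be the $j$-th term in \eqref{criterion}, and let $a_j$ be the $j$-th term of the series in {\bf 1}. If $\sum b_j=\infty$, then $\liminf a_j/b_j=0$. At a point $\eps\in J_j$ where $h_p/h\ge b_j/2$, we have $N(Sing_K,\eps)h(\eps)\le2a_j/b_j$. By \eqref{HN}, $\HH^h(Sing_K)=0$ for every compact $K$, and so $\HH^h(Sing)=0$.

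If $\sum b_j<\infty$, choose a summable sequence $c_j$ with $b_j/c_j\to0$ and apply {\bf 2}. By \eqref{frostman}, $\mu(V)\le C(b_j/c_j)\,h(\eps)$ when $\diam V\le\eps\in J_j$. Thus every set of positive outer $\mu$-measure has infinite $\HH^h$-measure, and $\HH^h$ is not $\sigma$-finite on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
We treat the three classes separately.

\smallskip\noindent
{\it Class $C^{k,\alpha}$.} Suppose that $\eps_j/\eps_{j+1}$ is bounded. Since $h$ and $N$ are monotone and $h_p$ is doubling, the series in {\bf 1} and in \eqref{criterion} then converge if and only if the integrals of $Nh_p$ and of $h_p/h$, respectively, against $d\eps/\eps$ do. This proves \eqref{intro1} and \eqref{intro2} for $\alpha>0$.

If $\alpha=0$ and $k\ge2$, then \eqref{intro1} and the sufficiency in \eqref{intro2} follow from the inclusion $C^k\subset C^{k-1,1}$. For the necessity, assume that
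\[
\Theta(s):=\int_0^s\frac{\eps^{p+1/k}}{h(\eps)}\,\frac{d\eps}\eps
\]
is finite. By \eqref{majorant} there is a modulus $\omega$ with $\Theta^{k/2}\le C\omega$. For the class $C^{k,\omega}$ we have $\phi^{-1}(\eps)\ge\eps$, and hence $h_p(\eps)\le\eps^{p+1/k}\omega(\eps)^{-1/k}$. Therefore
\[
\int_0^1\frac{h_p}h\,\frac{d\eps}\eps\le C\int_0^1\Theta^{-1/2}\,d\Theta<\infty,
\]
and {\bf 3} provides a surface of class $C^k$ with $\HH^h(Sing)=\infty$.

Finally let $d=p+1/r$. By \eqref{intro1}, the series $\sum_iN(Sing_K,2^{-i})2^{-id}$ converges, so the Minkowski content is zero. A family of disjoint balls centered in $Sing_K$ has at most $N(Sing_K,2^{-i})$ members with radius in $(2^{-i},2^{1-i}]$. The packing sums are thus bounded by a constant times the tails of this series, and the packing measure is zero.

\smallskip\noindent
{\it Class $C^1$.} By \eqref{majorant}, a $C^1$ map agrees near a given compact set with a $C^{1,\omega}$ map, for some $\omega$. As $h_p(\eps)\ge\eps^{p+1}$, Theorem \ref{thm:sard} gives $N(Sing_K,\eps)\eps^{p+1}\to0$, and the sufficiency follows from \eqref{HN}. Conversely, if $h(\eps)/\eps^{p+1}\to\infty$, choose $\omega$ with $\eps^{p+1}/h(\eps)\le C\omega(\eps)^2$. For $\eps\in J_j$ and $\delta=\phi^{-1}(\eps)\ge\eps$ we have $\delta=\eps/\omega(\delta)$, whence
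\[
h_p(\eps)/h(\eps)\le C\omega(\eps)^2/\omega(\delta)\le C\omega(\delta)\le C2^{-j}.
\]
So \eqref{criterion} fails for the class $C^{1,\omega}$.

\smallskip\noindent
{\it Class $C^\infty$.} Using \eqref{intro1} with large $r$, we get $N(Sing_K,\eps)\eps^{p+\beta}\to0$ for every $\beta>0$, which gives the sufficiency. Conversely, let $h(\eps)/\eps^{p+\beta}\to\infty$ for every $\beta>0$. Choose a nondecreasing sequence of integers $l_i\ge2$ which tends to infinity so slowly that, for large $i$,
\[
h(\eps)\ge\eps^{p+1/(2l_{i+1})}\qquad\text{for all }\eps\le2^{-i}.
\]
Put $e_i:=2^{-il_i}$, so that $e_0=1$ and $e_{i+1}\le e_i/4$. Let $T$ be the symmetric Cantor set whose $i$-th stage consists of $2^i$ intervals of length $e_i$, and let $\mu_0$ give mass $2^{-i}$ to each of them. To the $2^i$ gaps removed from the $i$-th stage we assign $d_G:=4^{-i}$. Then case (ii) of Lemma \ref{lem:string} applies, and we define $\mu$ as in the proof of {\bf 2}. If $i$ is large and $\diam V\le\eps\in[e_{i+1},e_i]$, then \eqref{productmeasure} gives $\mu(V)\le C\eps^p2^{-i}$, while $h(\eps)\ge\eps^p2^{-(i+1)/2}$. Hence $\HH^h(\Sigma)=\infty$.
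\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:cantor}]
We replace $c_j$ by the larger summable sequence $\sum_i2^{-|i-j|/(2k)}c_i$, and then multiply it by a constant. So we may assume that $c_0=1$ and $2^{-1/(2k)}\le c_{j+1}/c_j\le2^{1/(2k)}$. Let $e_i:=\eps_{4ki}$, and let $N_i$ be the power of $2$ such that
\[
c_{4ki}/\delta_{4ki}\le N_i<2\,c_{4ki}/\delta_{4ki}.
\]
Then $e_0=N_0=1$. Over $4k$ consecutive indices, $c_j$ changes by a factor between $1/4$ and $4$, while $\delta_j$ decreases at least by a factor $16$. Hence $m_i:=N_{i+1}/N_i$ is an integer larger than $2$. Moreover $N_ie_i$ lies between $2^{-4ki}c_{4ki}$ and twice this number, so that
\begin{equation}\label{ratio}
2^{-4k-3}\le\frac{m_ie_{i+1}}{e_i}\le2^{3-4k}\le\frac12 .
\end{equation}

Start from $[0,1]$. Inside each of the $N_i$ closed intervals of length $e_i$ of stage $i$, place $m_i$ equally spaced closed intervals of length $e_{i+1}$, the first and the last of which share an endpoint with it. By \eqref{ratio}, the intersection $T$ of all stages is a null Cantor set. Let $\mu_0$ give mass $1/N_i$ to each interval of stage $i$.

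In passing from stage $i$ to stage $i+1$ we create fewer than $N_{i+1}$ gaps, each of length at most $2e_i/m_i\le Ce_{i+1}$. By \eqref{doubling},
\[
\sum_G\phi^{-1}(|G|)\le C\sum_iN_{i+1}\delta_{4k(i+1)}\le C\sum_jc_j<\infty .
\]
Now let $\eps\in J_j$, with $4ki\le j<4k(i+1)$. Then $\eps\ge e_{i+1}$, so an interval of length $\eps$ meets at most $3\eps/e_{i+1}$ intervals of stage $i+1$. By \eqref{scales}, its measure is at most
\[
\frac{3\eps}{N_{i+1}e_{i+1}}\le\frac{3\cdot2^{4k(i+1)}\eps}{c_{4k(i+1)}}\le C\,\frac{2^j\eps}{c_j}\le C\,\frac{\phi^{-1}(\eps)}{c_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:string}]
We construct in turn a function, a curve, and the set $\Sigma$.

\smallskip\noindent
{\bf Step 1.} For $y\in T$ put $X(y):=\sum_{G\subset(0,y)}d_G$, and let $\Lambda:=X(1)$. The map $X$ is continuous on $T$ since the family $d_G$ is summable. It is strictly increasing since there is a gap between any two points of $T$. To a gap $G=(y,y')$ corresponds the interval $I_G:=(X(y),X(y'))$, of length $d_G$. These intervals are disjoint from one another and from $X(T)$. As $T$ is perfect, every neighborhood of a point of $X(T)$ contains one of them.

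Fix $\chi\in C_c^\infty((0,1))$ with $\int\chi=1$ and with at least one simple zero. For a small $\rho>0$, define $F:\R\to\R$ by $F(0)=0$ and
\[
F'(s):=\rho\sum_G\frac{|G|}{d_G}\,\chi\Big(\frac{s-\inf I_G}{d_G}\Big).
\]
The terms have disjoint supports, and the $l$-th derivative of the term indexed by $G$ is $O(|G|d_G^{-l-1})$. In case (ii) the series thus converges in every $C^l$.

In case (i) we have $|G|=d_G^k\,\omega(d_G)$, so the series converges in $C^{k-1}$. The $(k-1)$-th derivative of each term is bounded by $C\omega(d_G)$ and has Lipschitz constant at most $C\omega(d_G)/d_G$. By concavity of $\omega$, it has modulus of continuity $C\omega$, uniformly in $G$. At two given points at most two terms contribute, and hence $F\in C^{k,\omega}$.

We choose $\rho$ such that $|F|\le1/2$ and $|F'|\le1/2$. Since $T$ has measure zero,
\begin{equation}\label{FX}
F(X(y))=\rho\sum_{G\subset(0,y)}|G|=\rho y,\qquad F'(X(y))=0\qquad\text{for }y\in T.
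\end{equation}
Moreover $F'=0$ outside $[0,\Lambda]$, and simple zeros of $F'$ accumulate at every point of $X(T)$.

\smallskip\noindent
{\bf Step 2.} There are numbers $0<s_0<s_0+\Lambda<s_1$ and $E>14s_1$, and an embedded closed curve $a=(a_1,a_2)$ of length $E$, parametrized by arclength and in the same class as $F$, such that
\begin{itemize}
\item[(a)] $a(s)=(0,-s)$ on $[-7s_1,0]$;
\item[(b)] $a_1(s)=1+F(s-s_0)$ and $a_2'(s)=\sqrt{1-F'(s-s_0)^2}$ on $[s_0,s_0+\Lambda]$;
\item[(c)] $a_1\ge0$ on $[0,s_1]$, while $a_1=2$ and $a_2'=1$ on $[s_1,7s_1]$;
\item[(d)] $a_2\ge3s_1$ on $[5s_1,E-7s_1]$.
\end{itemize}
Indeed, the curve descends the $y_2$-axis to the origin and makes a smooth U-turn onto the line $y_1=1$. It then climbs along the arc (b), prolonged at both ends by vertical segments, and moves over to the line $y_1=2$ as a smooth graph over the $y_2$-axis. This determines $s_1$. We let the two vertical legs have the lengths required by (a) and (c), and join their upper ends by a smooth arc lying above the height $5s_1$. This is possible, and (d) holds, because $a_2(s)\ge s-2s_1$ on $[s_1,7s_1]$.

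Let $\gamma(t,x):=\frac12(a(x+t)+a(x-t))$, and write $s=x+t$, $\sigma=x-t$. If $\sigma\in[-7s_1,0]$, then by (a)
\begin{equation}\label{ruled}
\psi(t,x)=(0,\zeta(s))+t\,(1,0,1),\qquad\zeta(s):=\tfrac12\big(a(s)-(0,s)\big),
\end{equation}
and $\gamma_x=\zeta'(s)$. Note that $\zeta_2'=\frac12(a_2'-1)\le0$, with equality only where $\zeta'=0$.

\smallskip\noindent
{\bf Step 3.} Consider the open set
\[
U:=\{(t,y_1,y_2):\ s_1/2<t<s_1,\ \ y_1<1,\ \ y_2<2s_1\}.
\]
We claim that $\psi(t,x)\in U$ only if $\sigma\in[-7s_1,0]$ modulo $E$. Let $s_1/2<t<s_1$. If $\sigma\in(0,5s_1]$, then $s=\sigma+2t\in[s_1,7s_1]$, and $\gamma_1\ge1$ by (c). If $\sigma\in(5s_1,E-7s_1)$, then $a_2(s)\ge a_2(\sigma)-2s_1$, and $\gamma_2\ge2s_1$ by (d). This proves the claim, so that inside $U$ the whole of $M$ is described by \eqref{ruled}.

Conversely, if $s_1/2<t<s_1$ and $s\in[s_0,s_0+\Lambda]$, then $\sigma\in(-2s_1,0)$, $\gamma_1\le3/4$ and $\gamma_2\le3s_1/2$. The point \eqref{ruled} then lies in $U$. We fix a nondegenerate compact interval $I\subset(s_1/2,s_1)$ and define
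\[
\Sigma:=\{(0,\zeta(s))+t\,(1,0,1):\ t\in I,\ s\in s_0+X(T)\}.
\]
By \eqref{FX}, $\Sigma\subset Sing\cap U$, and the projection onto $(t,y_1)$ is a homeomorphism of $\Sigma$ onto $I\times\frac12(1+\rho T)$.

Let $t\in I$, and let $s\in[s_0,s_0+\Lambda]$ satisfy $F'(s-s_0)\ne0$. Since $\zeta_2$ is nonincreasing and $\zeta_2'(s)<0$, the corresponding point $q$ has only one preimage modulo $E$. So $q\notin Sing$ and $\tau(q)$ is defined. By (b),
\[
\tau(q)=\frac{\zeta'(s)}{|\zeta'(s)|}=\big(\operatorname{sign}F'(s-s_0),\,0\big)+O\big(|F'(s-s_0)|\big).
\]
As $F'$ takes both signs in every neighborhood of a point of $X(T)$, and vanishes at that point, $\tau$ has no limit at any point of $\Sigma$. Thus $\Sigma\subset Sing^*$.

Finally, let $s_*-s_0$ be a simple zero of $F'$. Near $s_*$, the differences $\zeta_1(s)-\zeta_1(s_*)$ and $\zeta_2(s)-\zeta_2(s_*)$ are asymptotic to nonzero multiples of $(s-s_*)^2$ and $(s-s_*)^3$, so $\zeta$ has a cusp. By monotonicity of $\zeta_2$, no other part of $\zeta$ comes close to it. At the corresponding points of $U$, the tangent cone of $M$ is a half-plane. Such points accumulate at every point of $\Sigma$, and hence $M$ is not a $C^1$ submanifold near any point of $\Sigma$.
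\end{proof}

\end{document}
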